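# Three pages and a parity count: a short proof of Nairne's embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nairne determined when one treebolic space quasiisometrically embeds in another. He showed that the same arithmetic condition governs embeddings of regular rooted trees, embeddings of symbolic Cantor sets, and the boundedness of an integer sequence. We give a short, self-contained proof of the whole theorem. The main new step is a parity count on three rectangular grids glued along a side, which replaces the coarse topology of Farb and Mosher. The proof also applies to coarse embeddings.

## 1. Introduction

### The theorem

Fix integers $p,p'\ge2$ and reals $q,q'>1$. Put $\ell=\log q$ and $\ell'=\log q'$. We use the following spaces, with a prime when they are built from $p',q'$.

* $T$ is the tree of valency $p+1$ with edges of length $\ell$. It has a base vertex $o$ and a height function $h$ with $h(o)=0$. Height changes at unit speed along edges, and each vertex has one edge going down and $p$ going up.
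* $R=R(p,q)$ is the rooted subtree consisting of $o$ and all points above it.
* $Z=Z(p,q)$ is the set of infinite words in the letters $0,\dots,p-1$. Two words whose longest common prefix has length $n$ are at distance $q^{-n}$.
* $X=HT(p,q)$ is the *treebolic space* $T\times\mathbb R$, with the path metric given on each strip $\text{edge}\times\mathbb R$ by the hyperbolic metric $dh^2+e^{-2h}dx^2$.

To define the sequence $\mathcal X=\mathcal X(p,q,p',q')$, colour the points $0,\ell,2\ell,\dots$ blue and the points $0,\ell',2\ell',\dots$ red. Start with the value $1$ and visit the coloured points in increasing order. Replace the current value $x$ by $px$ at a point that is only blue, by $\lceil x/p'\rceil$ at a point that is only red, and by $\lceil px/p'\rceil$ at a point with both colours. The successive values form $\mathcal X$.

A *rough isometric embedding* is a map that changes distances by a bounded additive amount. A map $f$ is a *coarse embedding* if for every $r$ there is $r'$ such that
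$$d(z,z')\le r\Rightarrow d(fz,fz')\le r',\qquad d(fz,fz')\le r\Rightarrow d(z,z')\le r'.$$

Consider two conditions:

* **(C1)** $\log p/\log q<\log p'/\log q'$.
* **(C2)** $\log p/\log q=\log p'/\log q'$, and $p,p'$ are powers of a common integer.

**Theorem 1.** *The following are equivalent.*

* **(A1)** *(C1) or (C2) holds.*
* **(A2)** *$\mathcal X$ is bounded.*
* **(A3)** *There is a rough isometric embedding $R\to R'$.*
* **(A4)** *There is a bilipschitz embedding $Z\to Z'$.*
* **(A5)** *There is a quasiisometric embedding $X\to X'$.*
* **(A6)** *There is a coarse embedding $X\to X'$.*

### Previous work

The equivalence of (A1)–(A5) is the main theorem of Nairne [N]. It extends the quasiisometric classification of the groups $BS(1,m)$ by Farb and Mosher [FM], whose paper includes an appendix by Cooper on Cantor sets.

The deepest step is to get from $X$ back to the tree or the Cantor set. Here Nairne adapts one lemma of [FM] and refers to that paper for the rest. The argument there uses the coarse separation theory of Farb and Schwartz [FS] to show that hyperbolic planes map near hyperbolic planes. It then intersects planes to control horocycles. The general theory of Mosher, Sageev and Whyte [MSW] also rests on coarse algebraic topology.

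The equivalence of (A1) and (A4) alone also follows by combining theorems of Deng, Wen, Xiong and Xi [DWXX] and Falconer and Marsh [FaM] on self-similar sets. Balka and Keleti [BK] and Ruan and Xiao [RX] prove related results for Lipschitz maps. These papers do not treat (A2) or (A5). I know of no earlier simplification of the proof of the full theorem.

### What is new

The contribution is the proof, which quotes none of the results above.

1. A parity count (Lemma 2) shows directly that horocycles map near horocycles. We use no coarse separation, homology or Morse lemma, and we never need to locate the image of a hyperbolic plane.
2. A single block code constructs all the embeddings, under (C1) and (C2) alike.
3. A single inequality for the largest fibre of a map of finite sets replaces the induction by cases over nested subtrees in [N].

Condition (A6), which is not in [N], comes at no extra cost.

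Several ideas are borrowed. The pigeonhole comparison with $\mathcal X$ is Nairne's. Tracking an extremal density is in the spirit of Cooper and Pignataro [CP]. The passage between trees and their boundaries is standard (see [BS]). The extension $\theta\times\mathrm{id}$ and the recovery of height from the stretching of horocycles follow [FM] and Whyte [Wh]. The double counting in Lemma 2 is of the kind used for Sperner's lemma.

## 2. Notation and plan

For $s,t\in T$, let $(s|t)$ be the least height on the segment $[s,t]$. Then
$$(t|t)=h(t),\qquad d(s,t)=h(s)+h(t)-2(s|t).\tag{1}$$

A *vertical line* is a geodesic $\xi:\mathbb R\to T$ parametrised by height. Let $(\xi|\eta)$ be the height at which two vertical lines part, with $(\xi|\xi)=\infty$. Then
$$\big(\xi(H)\,\big|\,\eta(H')\big)=\min\{H,H',(\xi|\eta)\}.\tag{2}$$

Label the upward edges at each vertex $0,\dots,p-1$, so that all edges on the downward ray from $o$ have label $0$. Vertical lines then correspond to words $(\xi_n)_{n\in\mathbb Z}$ that vanish for all sufficiently negative $n$, where $\xi_n$ labels the edge taken upwards at height $n\ell$. If $\xi,\eta$ first differ at index $n$, then $(\xi|\eta)=n\ell$.

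We identify $Z$ with the set of vertical lines through $o$. Its metric is $e^{-(\xi|\eta)}$. So a map $Z\to Z'$ is a bilipschitz embedding exactly when it changes $(\xi|\eta)$ by a bounded amount for $\xi\neq\eta$.

We write $O(1)$ for a quantity bounded independently of the points involved. The proof passes through one more condition:

* **(T)** *There is a map $\theta:T\to T'$ with $(\theta s|\theta t)=(s|t)+O(1)$ for all $s,t\in T$.*

By (1), such a map changes both heights and distances by $O(1)$. Section 3 proves
$$\text{(A1)}\Rightarrow\text{(T)}\Rightarrow\text{(A3)}\Rightarrow\text{(A4)}\Rightarrow\text{(A2)}\Rightarrow\text{(A1)},$$
and Sections 4 and 5 prove
$$\text{(T)}\Rightarrow\text{(A5)}\Rightarrow\text{(A6)}\Rightarrow\text{(T)}.$$

## 3. Trees, words and the sequence

### (A1) ⇒ (T)

Under either (C1) or (C2), there are positive integers $a,b$ with
$$\frac{\log p}{\log p'}\le\frac ba\le\frac{\ell}{\ell'},\qquad\text{that is,}\qquad p^a\le (p')^b,\quad b\ell'\le a\ell .$$
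Encode the words of length $a$ in $p$ letters injectively as words of length $b$ in $p'$ letters, sending the zero word to the zero word. Put $m_k=\lfloor ka\ell/\ell'\rfloor$ for $k\in\mathbb Z$, so that $m_{k+1}\ge m_k+b$.

Given a vertical line $\xi$, write the code of its $k$th block $\xi_{ka}\cdots\xi_{ka+a-1}$ in positions $m_k,\dots,m_k+b-1$, for every $k$. Fill the unused positions with zeros. This defines a vertical line $g\xi$ of $T'$. If $\xi,\eta$ first differ in block $k$, then both $(\xi|\eta)$ and $(g\xi|g\eta)$ equal $ka\ell+O(1)$.

For each $t\in T$, choose a vertical line $\xi$ through $t$ and put $\theta t=(g\xi)(h(t))$. By (2), $\theta$ satisfies (T). ∎

### (T) ⇒ (A3)

For $t\in R$ we have $(t|o)=0$, so $(\theta t|\theta o)$ is bounded below. Hence $\theta(R)$ lies in the subtree above a single vertex of $T'$. That subtree is isometric to $R'$. ∎

### (A3) ⇒ (A4)

Let $\theta:R\to R'$ be a rough isometric embedding. In a rooted tree, height is distance to the root, so $\theta$ changes heights by $O(1)$. By (1), there is $C$ with $|(\theta s|\theta t)-(s|t)|\le C$ for all $s,t$.

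Thus, for $\xi\in Z$ and $H\ge0$, the points $\theta(\xi(L))$ with $L\ge H+C$ all lie at or above one point of height $H$. Call that point $(g\xi)(H)$. As $H$ varies these points form a ray from the root, which defines $g\xi\in Z'$.

If $(\xi|\eta)\ge H+C$, then $(g\xi)(H)=(g\eta)(H)$. Conversely, this equality gives $(\theta\xi(L)\,|\,\theta\eta(L))\ge H$ for large $L$, and so $(\xi|\eta)\ge H-C$. Therefore
$$|(g\xi|g\eta)-(\xi|\eta)|\le C\qquad(\xi\ne\eta),\tag{3}$$
and $g$ is a bilipschitz embedding. ∎

### (A4) ⇒ (A2)

Put $\alpha=\ell'/\ell$ and $n_m=\lfloor m\alpha\rfloor$. Let $x_m$ be the value of $\mathcal X$ just after the red point $m\ell'$. There are $n_{m+1}-n_m\le\alpha+1$ blue points in $(m\ell',(m+1)\ell']$. Hence
$$x_0=\lceil p/p'\rceil,\qquad x_{m+1}=\big\lceil p^{\,n_{m+1}-n_m}x_m/p'\big\rceil,\tag{4}$$
and the terms between $x_m$ and $x_{m+1}$ are at most $p^{\alpha+1}x_m$. It suffices to bound $x_m$.

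Let $g:Z\to Z'$ satisfy (3), and choose an integer $c\ge1+C/\ell$. Since $(n_m+c)\ell\ge m\ell'+C$, the first $n_m+c$ letters of $\xi$ determine the first $m$ letters of $g\xi$. So $g$ induces a map $g_m$ from words of length $n_m+c$ to words of length $m$. Let $k_m$ be the size of its largest fibre.

Since $m\ell'-C\ge(n_m-c)\ell$, inequality (3) shows that words in one fibre can differ only in their last $2c$ letters. So $k_m\le p^{2c}$.

The words in a largest fibre have $p^{\,n_{m+1}-n_m}k_m$ extensions of length $n_{m+1}+c$. On these extensions $g_{m+1}$ takes at most $p'$ values, so
$$k_{m+1}\ge\big\lceil p^{\,n_{m+1}-n_m}k_m/p'\big\rceil .$$
As $k_0=p^c\ge x_0$, comparison with (4) gives $x_m\le k_m\le p^{2c}$. ∎

### (A2) ⇒ (A1)

Write $\{\cdot\}$ for the fractional part. By (4), the positive sequence
$$y_m=x_m\,\frac{(p')^m}{p^{\,n_m}}=x_m\,p^{\{m\alpha\}}\Big(\frac{p'}{p^\alpha}\Big)^m$$
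is nondecreasing. Since $x_m$ is bounded, this forces $p'\ge p^\alpha$. Strict inequality is (C1).

Suppose that $p'=p^\alpha$. Then $y_m$ is bounded, so it converges. The integers $x_m$ take finitely many values, so $p^{\{m\alpha\}}=y_m/x_m$ has finitely many limit points. Hence $\alpha$ is rational, for otherwise the numbers $\{m\alpha\}$ would be dense in $[0,1]$. By unique factorisation, $p$ and $p'=p^\alpha$ are powers of a common integer. This is (C2). ∎

## 4. The three-page lemma

Let $Y$ be a finite graph made of three paths joined at a common end, with tips $t_1,t_2,t_3$. Let $I$ be a finite path with ends $a,b$. The product graph $Y\times I$ consists of three rectangular grids, the *pages*, glued along one side. Call $\{t_i\}\times I$ the *rim* of page $i$.

**Lemma 2.** *Colour the vertices of $Y\times I$ black and white, with $Y\times\{a\}$ white and $Y\times\{b\}$ black. Call an edge mixed if its ends have different colours. Assign a real number $\mu(e)$ to each mixed edge $e$. Then there are a mixed edge $e$ on the rim of one page, and mixed sides $e',e''$ of a single square in another page, such that*
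$$\mu(e')\le\mu(e)\le\mu(e'').$$

*Proof.* Mark the mixed edges one at a time, in nondecreasing order of $\mu$. Call a rim *odd* if it contains an odd number of marked edges. At the start no rim is odd. At the end all three are, since each runs from white to black. So at some step the number of odd rims rises from one to two. Stop just after this step.

The edge $e$ just marked lies on one rim, and exactly one of the other two rims is odd. Those other two pages together form a rectangular grid. Its sides in $Y\times\{a,b\}$ contain no mixed edges, so its boundary contains an odd number of marked edges. Each interior edge lies in two squares of this grid, so some square has an odd number of marked sides.

Every square has an even number of mixed sides. This square therefore has a marked side $e'$ and an unmarked mixed side $e''$. ∎

## 5. Treebolic spaces

For points $z=(s,x)$ and $z'=(t,x')$ of a treebolic space, put
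$$\lambda(z,z')=\log\big(1+e^{-h(s)}|x-x'|\big).$$
If $x=x'$, then $d(z,z')=d(s,t)$. In general,
$$\max\{d(s,t),\lambda(z,z')\}\le d(z,z')\le d(s,t)+2\lambda(z,z')+1.\tag{5}$$

For the lower bound, note that projection to the tree does not increase length. Also, a path of length $L$ from $z$ changes the real coordinate by at most $\int_0^Le^{h(s)+\tau}d\tau=e^{h(s)}(e^L-1)$. For the upper bound, go up from $z$ by $\lambda(z,z')$, cross to the coordinate $x'$ at a cost of at most $1$, come back down to $(s,x')$, and follow $[s,t]\times\{x'\}$.

### (T) ⇒ (A5) ⇒ (A6)

The map $\theta\times\mathrm{id}$ changes tree distances and heights by $O(1)$, so it also changes $\lambda$ by $O(1)$. By (5), it is a quasiisometric embedding. Every quasiisometric embedding is a coarse embedding. ∎

### (A6) ⇒ (T)

Let $f=(u,\varphi):X\to X'=T'\times\mathbb R$ be a coarse embedding. The sets $\{t\}\times\mathbb R$ are called *horocycles*.

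**Step 1. Horocycles map near horocycles.** Choose $D>0$, and then a positive integer $r$, such that
$$d(z,z')\le1\Rightarrow d(fz,fz')\le D,\qquad d(z,z')\ge r\Rightarrow d(fz,fz')>4D+1.$$
We claim that for every vertex $v$ of $T$ and all reals $a<b$,
$$d\big(u(v,a),u(v,b)\big)\le2rD.\tag{6}$$

Suppose not, and let $w$ be the midpoint of $[u(v,a),u(v,b)]$. Let $Y\subset T$ be the union of three segments of length $r$ leaving $v$ in different directions. Subdivide $Y$ and $I=[a,b]$ so finely that each square of $Y\times I$ has diameter at most $1$ in $X$.

Colour a grid vertex $z$ white if $u(z)$ lies in the component of $T'\setminus\{w\}$ containing $u(v,a)$, and black otherwise. The set $u(Y\times\{a\})$ lies within $rD$ of $u(v,a)$, and likewise for $b$. So $Y\times\{a\}$ is white and $Y\times\{b\}$ is black.

If $z$ is the white end of a mixed edge, then $d(u(z),w)\le D$, because the segment joining the $u$-images of the two ends contains $w$. Assign to this edge the number $\varphi(z)$.

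Let $z,z',z''$ be the white ends of the edges $e,e',e''$ given by Lemma 2. Then
$$d(z',z)\ge r,\qquad d(z',z'')\le1,\qquad\varphi(z')\le\varphi(z)\le\varphi(z'').$$
The last two facts and (5) give $\lambda(fz',fz)\le\lambda(fz',fz'')\le D$. Also $d(u(z'),u(z))\le2D$. So (5) gives $d(fz',fz)\le4D+1$, contrary to the choice of $r$. This proves (6).

Put $\theta t=u(t,0)$. Every point of $T$ is within $\ell$ of a vertex, so (6) gives $d(u(t,x),\theta t)=O(1)$. Moving $f$ a bounded distance leaves it a coarse embedding. We may therefore assume that
$$f(t,x)=(\theta t,\varphi_t(x)).$$

**Step 2. The map $\theta$ changes heights by $O(1)$.** Parametrised by arc length along the two horocycles, $\varphi_t$ becomes
$$G_t(x)=e^{-h(\theta t)}\varphi_t\big(e^{h(t)}x\big).$$
By (5), there are constants $A,B\ge1$, independent of $t$, such that $G=G_t$ satisfies
$$|x-x'|\le1\Rightarrow|G(x)-G(x')|\le A,\qquad|G(x)-G(x')|\le A\Rightarrow|x-x'|\le B.\tag{7}$$
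It follows that for all $L>0$,
$$L/B-1\le\operatorname{diam}G([0,L])\le A(L+1).$$
For the upper bound, take steps of length at most $1$. For the lower bound, cover $G([0,L])$ by at most $\operatorname{diam}G([0,L])+1$ unit intervals. Their preimages cover $[0,L]$, and each has diameter at most $B$.

Undoing the rescaling, we find that $\sigma(t)=\limsup_{L\to\infty}\operatorname{diam}\varphi_t([0,L])/L$ satisfies
$$B^{-1}e^{h(\theta t)-h(t)}\le\sigma(t)\le A\,e^{h(\theta t)-h(t)}.$$
But $\sigma$ is constant. Indeed, for fixed $s,t$, the distance from $(s,x)$ to $(t,x)$ does not depend on $x$. So by (5), $\varphi_s-\varphi_t$ is a bounded function, and $\sigma(s)=\sigma(t)$. Hence
$$h(\theta t)=h(t)+O(1).\tag{8}$$

**Step 3. The map $\theta$ is a coarse embedding.** First we show that each $G=G_t$ comes within $A$ of every real number. By (7), the sequence $(G(n))_{n\in\mathbb Z}$ has steps of size at most $A$ and visits each bounded set finitely often. So it tends to $+\infty$ or $-\infty$ at each end. If the two limits were equal, then for every large $n$ some $G(m)$ with $m\le0$ would lie within $A$ of $G(n)$, contrary to (7). So the limits are opposite, which proves the assertion.

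Given $s,t\in T$, we can therefore choose $x$ with $|\varphi_s(x)-\varphi_t(0)|\le Ae^{h(\theta s)}$. By (5),
$$d\big(f(s,x),f(t,0)\big)\le d(\theta s,\theta t)+2\log(1+A)+1.$$
So a bound on $d(\theta s,\theta t)$ gives a bound on $d((s,x),(t,0))$, and hence on $d(s,t)$. Conversely, a bound on $d(s,t)$ gives a bound on $d(f(s,0),f(t,0))$, and hence on $d(\theta s,\theta t)$.

**Step 4. The map $\theta$ satisfies (T).** Cut a segment $[s,t]$ into steps of length at most $1$, and join the $\theta$-images of consecutive points by segments. These segments have bounded length, and they cover $[\theta s,\theta t]$ because $T'$ is a tree. Thus
$$[\theta s,\theta t]\ \text{ lies within }O(1)\text{ of }\ \theta([s,t]).\tag{9}$$
With (8), this gives $(\theta s|\theta t)\ge(s|t)-O(1)$.

For the reverse inequality, let $m$ be the lowest point of $[s,t]$. Let $c$ be the point common to the three segments $[\theta s,\theta t]$, $[\theta s,\theta m]$ and $[\theta m,\theta t]$. By (9), there are $s_1\in[s,m]$ and $t_1\in[m,t]$ whose images lie within $O(1)$ of $c$. By Step 3, $d(s_1,m)\le d(s_1,t_1)=O(1)$. Using (8), we get
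$$(\theta s|\theta t)\le h(c)=h(s_1)+O(1)=h(m)+O(1)=(s|t)+O(1).$$
This proves (T) and completes the proof of Theorem 1. ∎

## 6. Consequences

We also recover Nairne's second theorem, which confirmed a conjecture of Woess [Wo].

**Corollary 3.** *Each of the following is equivalent to (C2):*

* *$R$ and $R'$ are roughly isometric;*
* *$Z$ and $Z'$ are bilipschitz homeomorphic;*
* *$X$ and $X'$ are quasiisometric.*

*Proof.* Each statement gives embeddings in both directions, and so gives (C2) by Theorem 1.

Conversely, under (C2) the block code of Section 3 has $p^a=(p')^b$ and $m_k=kb$. So $g$ is a bijection on vertical lines, and it carries $Z$ onto $Z'$. By (1) and (2), each point $(g\xi)(H)$ lies within $O(1)$ of $\theta(\xi(H))$. Hence the embeddings $\theta|_R:R\to R'$ and $\theta\times\mathrm{id}:X\to X'$ have coarsely dense images. ∎

The group $BS(1,m)$ is quasiisometric to $HT(m,m)$ [FM, Section 3]. So the equivalence of (A1) and (A6) gives the following.

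**Corollary 4.** *For integers $m,n\ge2$, the group $BS(1,m)$ coarsely embeds in $BS(1,n)$ if and only if $m$ and $n$ are powers of a common integer.*
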